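\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}

\title{Hunting an Invisible Rabbit in Boxes and on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of hunters needed to shoot an invisible rabbit that must move along an edge of a graph after every round. We give a closed formula for this number on every three-dimensional grid, and an exact max--min formula on grids of any dimension whose sides are odd. Both rest on an exact isoperimetric inequality for the colour classes of an arbitrary grid. We also show that the largest value of this number on $n$-vertex trees is $\frac12\log_3(n/\log n)+O(1)$.
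\end{abstract}

\section{Introduction}

Here is a puzzle. A warren consists of 27 chambers arranged as a $3\times3\times3$ cube, with a tunnel between any two chambers that share a wall. A rabbit hides in one of them. Every night each hunter fires into one chamber, and a rabbit that survives runs through exactly one tunnel. The hunters never see it. How many of them are needed?

One might expect that they must block a whole layer of nine chambers, but the answer is \emph{five}. Colour the chambers like a chessboard. The rabbit changes colour every night, so hunters who have guessed its initial colour can ignore half of the warren at any moment. If the guess was wrong, they start again with the other one. This paper measures what that saving is worth on grids and on trees.

In general, the Hunters \& Rabbit game is played on a finite graph $G$. The rabbit follows a walk in $G$, moving one edge per round. In every round each hunter shoots at an arbitrary vertex. The \emph{hunter number} $h(G)$ is the least number of hunters for which some sequence of shots, fixed in advance, hits every walk.

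\paragraph{Related work}
The graphs with $h(G)=1$ were found by Britnell and Wildon~\cite{BW} and by Haslegrave~\cite{Has}. The general parameter is due to Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP}. Using an isoperimetric theorem for square grids, they proved that the $(n\times m)$-grid has hunter number $\lfloor\min\{n,m\}/2\rfloor+1$. They also placed the maximum over $n$-vertex trees between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

Bolkema and Groothuis~\cite{BG} computed the hunter number of the hypercube, for which the relevant isoperimetric inequality goes back to K\"orner and Wei~\cite{KW}. They also showed how nested isoperimetric sets give a strategy. For closed neighbourhoods, the isoperimetric problem in grids is solved in the work of Bollob\'as and Leader~\cite{BL}.

Gruslys and M\'eroueh~\cite{GM} showed that the maximum over $n$-vertex trees lies between $(\frac14-o(1))\log_2n$ and $\lceil\frac12\log_2n\rceil$, and asked for its asymptotic value. To our knowledge these bounds have not been improved. The isoperimetric behaviour of complete trees is studied in~\cite{BMMR}.

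Other work concerns a rabbit that may stay in place~\cite{BeL} and monotone strategies~\cite{DFGN}. Computing $h(G)$ is NP-hard~\cite{BGM}, and the decision problem was recently shown to be PSPACE-complete~\cite{BM}.

\paragraph{Our results and organization of the paper}
Section~\ref{sec:defs} fixes notation. In Section~\ref{sec:grid} we extend the isoperimetric theorem of~\cite{AFGP} to grids of every dimension and with arbitrary sides (Theorem~\ref{thm:iso}). We deduce the exact hunter number of every grid with odd sides (Theorem~\ref{thm:general}) and of every three-dimensional grid (Theorem~\ref{thm:box}). For instance, the $(n\times n\times n)$-grid needs
\[
\tfrac38n^2+\bigl(\sqrt{5/8}-\tfrac12\bigr)n+O(1)
\]
hunters. For grids of dimension at least four that have an even side, we obtain only an upper and a lower bound.

In Section~\ref{sec:tree} we prove that the maximum hunter number of an $n$-vertex tree is
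\[
\tfrac12\log_3(n/\log n)+O(1)
\]
(Theorem~\ref{thm:tree}). This answers the question of Gruslys and M\'eroueh, up to an additive constant. The coefficient of $\log_2n$ is $0.3154\ldots$, so neither of their bounds is sharp. Section~\ref{sec:concl} lists open problems.

\section{Basic definitions and preliminaries}\label{sec:defs}

All our graphs are bipartite, with \emph{classes} $V_0$ and $V_1$. For a subset $A$ of a class, $N(A)$ is the set of vertices with a neighbour in $A$. We write $[n]=\{0,\ldots,n-1\}$. A vertex is \emph{contaminated} at a given moment if a rabbit that has avoided all shots so far can be there. If $A$ is the contaminated set just after a shot and the next shot is at $H$, then the contaminated set just after that shot is $N(A)\setminus H$.

\begin{proposition}[\cite{AFGP}]\label{prop:basic}
If $G'$ is a subgraph of $G$, then $h(G')\le h(G)$. If $r$ hunters win on a bipartite graph against a rabbit known to start in one given class, then they win against every rabbit.
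\end{proposition}

Thus we always assume that the hunters know the current class of the rabbit. We also use the following evident fact.

\begin{proposition}\label{prop:path}
Let $A$ be a nonempty subset of a class of a path, and let the other class have $c$ vertices. Then $|N(A)|\ge\min\{|A|,c\}$. If the other class is strictly larger than the class of $A$, then $|N(A)|\ge|A|+1$.
\end{proposition}

\section{Hunting on a grid}\label{sec:grid}

Let $G$ be the grid $[n_1]\times\cdots\times[n_d]$, where $2\le n_1\le\cdots\le n_d$. Two vertices are adjacent if they differ by a unit vector $e_i$. The \emph{level} of $x$ is $|x|=\sum_ix_i$, and $V_\varepsilon$ consists of the vertices whose level has parity $\varepsilon$.

The \emph{simplicial order} lists the vertices by increasing level, and within a level in decreasing lexicographic order. An \emph{initial segment} is a set consisting of the first few vertices of one class. Let $f_\varepsilon(m)$ be the number of neighbours of the initial segment of size $m$ in $V_\varepsilon$. The functions $f_0$ and $f_1$ are nondecreasing.

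\subsection{Isoperimetric properties of grids}

For a vertex $z$ and an integer $k\ge|z|$, let $I(z,k)$ be the set of vertices $y$ with $|y|\equiv k\pmod 2$ such that either $|y|<k$, or $|y|=k$ and $y\ge_\lex z$. This is an initial segment, and the initial segment ending at $z$ is $I(z,|z|)$.

\begin{lemma}\label{lem:nest}
$N(I(z,k))=I(z,k+1)$. In particular, the neighbourhood of an initial segment is an initial segment.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds because $y+e_i>_\lex y$. Conversely, let $y\in I(z,k+1)$. If $y=0$, then $k$ is odd and $e_1\in I(z,k)$. Otherwise decrease the last nonzero coordinate of $y$ by one, obtaining $y'$. If $|y|<k+1$, then $y'\in I(z,k)$. If $|y|=k+1$, then $y>_\lex z$, so either $y'>_\lex z$ or $y'\le z$ coordinatewise. In the latter case $y'=z$, as $|y'|\ge|z|$.
\end{proof}

A \emph{compression} of a grid $R$ is an inclusion-preserving map $C$ that sends each subset of a class to a subset of the same class and size, and satisfies
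\begin{equation}\label{eq:comp}
N(C(A))\subseteq C(N(A)).
\end{equation}
A composition of compressions is a compression.

Suppose that $R$ is the product of some of the factors of $G$. A set $A\subseteq V_\varepsilon$ splits into fibres $A_h\subseteq V(R)$, indexed by the remaining coordinates, and
\[
N(A)_h=N(A_h)\cup\bigcup_{h'\sim h}A_{h'}.
\]
Hence applying $C$ to every fibre does not increase $|N(A)|$. For this conclusion, \eqref{eq:comp} is needed only for the fibres of $A$.

Call $A$ \emph{$i$-monotone} if $x\in A$ and $x_i\ge2$ imply $x-2e_i\in A$, and \emph{monotone} if this holds for all $i$. As $C$ preserves inclusion, applying it to the fibres preserves $i$-monotonicity for each coordinate $i$ outside $R$.

The next proof adapts the argument of Bollob\'as and Leader~\cite{BL} to a single class.

\begin{lemma}\label{lem:mono}
If $A\subseteq V_\varepsilon$ is monotone, then $|N(A)|\ge f_\varepsilon(|A|)$.
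\end{lemma}

\begin{proof}
We use induction on $d$, and assume $A\neq\emptyset$. For $d=1$, a monotone set is an initial segment.

Let $d=2$. If $(x,y)\in A$ and $x,y\geq1$, then all neighbours of $(x-1,y-1)$ lie in $N(A)$. So we may assume that $A$ contains every vertex of $V_\varepsilon$ lying coordinatewise below a vertex of $A$. Then the levels that $A$ meets form an initial part of the sequence $\varepsilon,\varepsilon+2,\ldots$, and so do the levels that it fills. Two consecutive levels induce a path. We count the upper neighbours of each level by Proposition~\ref{prop:path}, and add the origin if $\varepsilon=1$. This gives
\[
|N(A)|-|A|\ge\varepsilon+\#\{k<n_1-1: A\text{ meets level }k\}-\#\{k\ge n_2-1: A\text{ fills level }k\}.
\]
The initial segment of the same size gives equality. It meets no more levels than $A$ and fills no fewer, which settles this case.

Let $d\ge3$. A \emph{section} is a fibre obtained by fixing one coordinate. Replace all sections in one direction by initial segments of the same sizes. The set stays monotone, and by induction and Lemma~\ref{lem:nest} its neighbourhood does not grow in size. Every change moves vertices to earlier places in the simplicial order. So we may assume that all sections of $A$, in all directions, are initial segments.

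Let $A_t$ be the section $x_d=t$. If $(y,t)\in A$ and $t\geq1$, then each vertex $(y\pm e_i,t-1)$ precedes $(y,t)$ and shares a coordinate with it, so it lies in $A$. Thus $N(A_t)\subseteq A_{t-1}$. It follows that $N(A)_t=A_{t-1}$ for $t\ge1$ and $N(A)_0=N(A_0)$. Therefore
\begin{equation}\label{eq:excess}
|N(A)|-|A|=|N(A)_0|-|A_{n_d-1}|.
\end{equation}
The same holds for the initial segment $I$ of size $|A|$. It remains to prove that $A_{n_d-1}\subseteq I_{n_d-1}$ and $I_0\subseteq A_0$.

If $(z,n_d-1)\in A$, then Lemma~\ref{lem:nest} gives $A_t\supseteq I(z,|z|+n_d-1-t)$ for all $t$. This says that $A$ contains the initial segment ending at $(z,n_d-1)$. Hence so does $I$, and the first inclusion follows. For the second, apply the first to $V_\varepsilon\setminus A$ reflected in the centre of the grid. This reflection reverses the simplicial order, so the sections of the reflected set are again initial segments.
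\end{proof}

On a path with an odd number of vertices, passing to the initial segment is a compression, by Proposition~\ref{prop:path}. This fails on even paths with at least four vertices, because their two ends lie in different classes. The next lemma gets around this by using a second side of the same parity. Its final step is the diagonal shifting of~\cite{AFGP}. That shifting need not be a compression when the rectangle is not a square, so we first rearrange the set.

\begin{lemma}\label{lem:orient}
Let $2\le n\le m$ with $m-n$ even. The grid $[n]\times[m]$ has a compression all of whose values are $2$-monotone.
\end{lemma}

\begin{proof}
Put $s=m-n=2\kappa$. After a reflection, we may take the vertices to be the pairs $(x,y)$ with $0\le x<n$ and $-s\le y<n$, and look for values closed under $(x,y)\mapsto(x,y+2)$. The parity of $(x,y)$ is that of $x+y$. For $-x\le p\le x+s$ write
\[
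[x,p]=\begin{cases}(x,x-p)&\text{if }p\ge0,\\ (x+p,x)&\text{if }p\le0.\end{cases}
\]
For fixed $x$ these vertices form a path, which we call a \emph{hook}, and $p$ is the \emph{position} in it. For fixed $p$ they form a diagonal $U_p$. The edges between hooks join $[x,p]$ to $[x+1,p+1]$ for $p\ge0$, and to $[x+1,p-1]$ for $p\le0$.

Let $A$ be a subset of a class, viewed as a set of tokens. To \emph{sort} a list of vertices is to move its tokens to the front. For each $x$, go in increasing order through those $q\in\{-2,\ldots,x\}$ for which $x+q$ has the parity of $A$, and sort the list
\[
(q,x),\ (x,q),\ (x,q-2),\ \ldots,\ (x,q-s).
\]
Entries outside the grid are omitted, and so is the repeated entry when $q=x$. Call the result $\Gamma(A)$. The map $\Gamma$ preserves size, class and inclusion.

Let $c_A(x,q)$ be the number of tokens in the list when it is sorted. For $q<x$, let $z_A(x,q)$ be the number of tokens this step leaves on the $\kappa$ vertices $(x,q),\ldots,(x,q-s+2)$. For $q<0$, this is the number of vertices $(x,y)\in A$ with $y<0$. Further,
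\begin{align*}
c_A(x,q)&=z_A(x,q-2)+|A\cap\{(x,q),(q,x)\}| &&(0\le q\le x),\\
z_A(x,q)&=\min\{\kappa,\max\{0,c_A(x,q)-1\}\} &&(0\le q<x).
\end{align*}
These numbers describe $\Gamma(A)$ in hook $x$. For $0\le q<x$, position $q-x$ is occupied exactly when $c_A(x,q)\ge1$, and position $s+x-q$ exactly when $c_A(x,q)=\kappa+2$. If $A$ is even, the first $c_A(x,x)$ of the positions $0,2,\ldots,s$ are occupied. If $A$ is odd, the first $z_A(x,x-1)$ of the positions $1,3,\ldots,s-1$ are occupied.

Let $B=N(A)$. If $(x,q)$ and $(x',q')$ are at distance one, with $-2\le q<x$ and $-2\le q'<x'$, then
\begin{equation}\label{eq:carry}
z_B(x',q')\ge z_A(x,q),\qquad\text{and}\qquad c_B(x',q')\ge c_A(x,q)\ \text{ if }q,q'\ge0.
\end{equation}
For $q=q'<0$ this is clear. For $\{q,q'\}=\{-2,-1\}$ or $\{-1,0\}$, it follows from Proposition~\ref{prop:path}, applied to the part of column $x$ with $y<0$ or $y\le0$, respectively. For $q,q'\ge0$ it follows by induction from the recurrences.

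\begin{claim}\label{cl:hooks}
If $[x,p]\in\Gamma(A)$, then $\Gamma(B)$ contains each of the following vertices that exists:
\begin{enumerate}
\item[(i)] $[x,p-1]$ and $[x,p+1]$;
\item[(ii)] $[x-1,p-1]$ if $p>0$, and $[x-1,p+1]$ if $p<0$;
\item[(iii)] $[x+1,p-1]$ if $p\le s$, and $[x+1,p+1]$ if $p\ge s$.
\end{enumerate}
\end{claim}

When both positions involved are outside $\{0,\ldots,s\}$, this is~\eqref{eq:carry}. For the remaining instances we distinguish two cases.

\medskip\noindent\textbf{Case 1.} $A$ is even. We may assume $j=c_A(x,x)\ge1$. Let $\eta=|A\cap\{(x,x)\}|$. Then $z_A(x,x-2)=j-\eta$, and $\eta=1$ if $j=\kappa+1$. Assertions (i), (ii) and (iii) follow, respectively, from
\[
c_B(x,x-1)\ge j+1,\qquad z_B(x-1,x-2)\ge j-1,\qquad c_B(x+1,x)\ge j+\eta.
\]
The last two hold because $z_B(x\pm1,x-2)\ge j-\eta$, and $\eta=1$ puts both $(x+1,x)$ and $(x,x+1)$ in $B$. If $\eta=1$, the first holds because $z_B(x,x-3)\ge j-1$ and $(x,x-1),(x-1,x)\in B$. If $\eta=0$, it holds because $z_B(x,x-1)\ge j$. For $x=0$ the first inequality is replaced by $z_B(0,-1)\ge\min\{j,\kappa\}$, which is Proposition~\ref{prop:path}.

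\medskip\noindent\textbf{Case 2.} $A$ is odd. Assertion (iii) follows from
\[
c_B(x+1,x+1)\ge z_B(x+1,x-1)\ge z_A(x,x-1).
\]
For $x=0$, assertion (i) is Proposition~\ref{prop:path} and (ii) is void. For $x\ge1$ we may assume $j=c_A(x,x-1)\ge1$, and we need
\[
c_B(x,x)\ge\min\{j,\kappa+1\},\qquad c_B(x-1,x-1)\ge\max\{j-1,1\}.
\]
Let $\eta=|A\cap\{(x,x-1),(x-1,x)\}|$, so that $z_A(x,x-3)=j-\eta$. If $\eta=0$, then $z_B(x,x-2)$ and $z_B(x-1,x-3)$ are at least $j$, which suffices. Otherwise $(x,x),(x-1,x-1)\in B$, and we use $z_B(x,x-2)\ge z_A(x,x-1)=\min\{j-1,\kappa\}$ and $z_B(x-1,x-3)\ge j-\eta$. This proves the claim.

\medskip
Now obtain $\Delta(A)$ from $\Gamma(A)$ by moving the tokens of each diagonal to its last vertices, that is, to those in the hooks of largest index. Let $|p-p'|=1$. The neighbours in $U_{p'}$ of the last $u\ge1$ vertices of $U_p$ are the last $u'$ vertices of $U_{p'}$, where
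\[
u'=\begin{cases}\min\{u+1,|U_{p'}|\}&\text{if }|p'|<|p|,\\ \min\{u,|U_{p'}|\}&\text{otherwise.}\end{cases}
\]
So $\Delta$ is a compression provided that $|\Gamma(A)\cap U_p|=u$ implies $|\Gamma(B)\cap U_{p'}|\ge u'$.

If $p$ and $p'$ are not both in $\{0,\ldots,s\}$, the two diagonals induce a path whose larger class is the diagonal with index nearer to $0$. By Claim~\ref{cl:hooks}, $\Gamma(B)$ contains all neighbours of $\Gamma(A)\cap U_p$ in this path, and Proposition~\ref{prop:path} applies. Otherwise both diagonals meet all $n$ hooks. A token at $[x,p]$ then gives a token at $[x,p']$, and if $p'=p-1$ it also gives tokens at $[x\pm1,p']$. The bound follows again.

Let $\Delta'$ be the mirror image of $\Delta$ under $x\mapsto n-1-x$. Both maps move tokens only to larger values of $y$. So a sufficiently high power of $\Delta'\Delta$ is a compression on whose values no token moves any more. These values are closed under $(x,y)\mapsto(x\pm1,y+1)$, and hence under $(x,y)\mapsto(x,y+2)$.
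\end{proof}

\begin{theorem}\label{thm:iso}
Let $G$ be a grid of dimension $d\ge2$, and let $0\le m\le|V_\varepsilon|$. The minimum of $|N(A)|$ over all $A\subseteq V_\varepsilon$ of size $m$ equals $f_\varepsilon(m)$ if all sides of $G$ are odd, and $\min\{f_0(m),f_1(m)\}$ otherwise.
\end{theorem}

\begin{proof}
Reflecting an even side exchanges the classes, so the stated values are attained. For the lower bound, compress $A$ along each odd side in turn. If all sides are odd, the result is monotone and Lemma~\ref{lem:mono} applies.

Otherwise let $n=n_j$ be a shortest even side. For every other even side $n_i$, apply Lemma~\ref{lem:orient} to the coordinates $j$ and $i$. The set is now $i$-monotone for all $i\ne j$. By Lemmas~\ref{lem:nest} and~\ref{lem:mono}, we may replace its sections $A_0,\ldots,A_{n-1}$ in direction $j$ by initial segments.

The sets $A_0$ and $N(A_{n-1})$ are initial segments of the same class, so one contains the other. Therefore $A_0\subseteq N(A_{n-1})$ or $A_{n-1}\subseteq N(A_0)$. After reflecting coordinate $j$ if necessary, we may assume the latter.

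On any line in direction $j$, if $A$ contains the vertex with $x_j=n-1$, then $N(A)$ contains the vertex with $x_j=0$. So $N(A)$ contains the neighbours that $A$ would have if the line were closed into a cycle. Thus, if $A$ has $c\ge1$ vertices on the line, $N(A)$ has at least $\min\{c+1,n/2\}$. An initial segment of size $c$ on the line has no more neighbours than that. Consequently, replacing $A$ by an initial segment on each such line does not increase $|N(A)|$. The result is a monotone subset of one of the two classes, and Lemma~\ref{lem:mono} finishes the proof.
\end{proof}

\subsection{The hunter number of a grid}

Let $m,m_0,m_1$ range over the positive sizes for which the expressions below are defined, and put
\begin{align*}
\rho(G)&=\max_{m_0,m_1}\ \min\{f_0(m_0)-m_1,\ f_1(m_1)-m_0\},\\
\rho^-(G)&=\max_{m}\ \min\{f_0(m)-m,\ f_1(m)-m\}.
\end{align*}
The strategy in the next proof is the one used in~\cite{BG}.

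\begin{theorem}\label{thm:general}
Every grid $G$ of dimension at least two satisfies $\rho^-(G)+1\le h(G)\le\rho(G)+1$. If all sides are odd, then $h(G)=\rho(G)+1$.
\end{theorem}

\begin{proof}
Let $r=\rho(G)+1$ hunters always shoot at the last $r$ contaminated vertices. By Lemma~\ref{lem:nest}, the contaminated set is always an initial segment. Suppose that $m_0\ge1$ vertices of $V_0$ are contaminated after a shot. Either the next shot wins, or it leaves $m_1=f_0(m_0)-r\ge1$ vertices. In the latter case $f_1(m_1)-r<m_0$, by the definition of $\rho$. So the size drops every two rounds, and the hunters win.

Now let all sides be odd, let $m_0,m_1$ attain $\rho(G)$, and let $\rho(G)$ hunters play. By Theorem~\ref{thm:iso} and induction, at least $m_\varepsilon$ vertices remain contaminated after every shot at $V_\varepsilon$. So the hunters lose. The same argument with $m_0=m_1=m$ shows that $\rho^-(G)$ hunters lose on any grid.
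\end{proof}

In dimension three the two bounds coincide. We may assume that the shortest side $a$ is at least $3$, since for $a\le2$ the value $\lfloor ab/2\rfloor+1$ is known. The case $a=1$ is in~\cite{AFGP}. The case $a=2$ is the game on a rectangle with a rabbit that may stay in place, which is solved in~\cite{BeL}.

\begin{theorem}\label{thm:box}
Let $G$ be the $(a\times b\times c)$-grid, where $3\le a\le b\le c$, and let $\sigma=a+b-c$. If $\sigma\le3$, then $h(G)=\lfloor ab/2\rfloor+1$. If $\sigma\ge4$, then
\[
h(G)=\Bigl\lfloor\frac{\beta-\gamma}{2}\Bigr\rfloor+1,
\]
where
\[
\beta=ab-\Bigl\lfloor\frac{(\sigma-2)^2}{4}\Bigr\rfloor,\qquad
\gamma=\max\Bigl\{0,\ 2b-2-\sqrt{4b(c+1)-2\beta-6}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Let $r^*+1$ be the claimed value. We show that $\rho(G)\le r^*$, and that $\rho^-(G)\ge r^*$ when $\sigma\ge3$. The lower bound for $\sigma<3$ then follows by passing to the subgrid with $c=a+b-3$.

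Put $D=4b(c+1)-2\beta-6$. Since $\sigma\le a$, for $\sigma\ge4$ we have
\[
D\ge4b^2-2b\sigma+4\sigma-6+2\lfloor(\sigma-2)^2/4\rfloor\ge(2b-\sigma/2)^2,
\]
and so $\gamma\le\sigma/2-2$.

\medskip\noindent\emph{The excess of an initial segment.}
Call a vertex \emph{bottom} if $x_3=0$ and \emph{top} if $x_3=c-1$. By~\eqref{eq:excess}, the \emph{excess} $|N(I)|-|I|$ of an initial segment $I$ is the number of bottom vertices in $N(I)$ minus the number of top vertices in $I$.

The simplicial order divides a level into \emph{rows}, on each of which $j=x_2+x_3$ is constant, and lists them by increasing $j$. Call a row \emph{rising} if $j\le b-2$ and \emph{falling} if $j\ge c-1$. The top vertices are the last vertices of the falling rows. For $k\ge a-1$, the earliest neighbours of the bottom vertices of level $k+1$ are exactly the first vertices of the rising rows of level $k$, one for each.

Let $\pi_k$ be the number of bottom vertices on levels $k+1,k-1,\ldots$, minus the number of top vertices on levels $k-2,k-4,\ldots$. Suppose that $I$ ends in level $k$, completes $s$ of its falling rows, and misses $t$ of its rising rows entirely. Then its excess is at most $\pi_k-s$, and it equals $\pi_k-s-t$ if $k\ge a-1$.

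Put $u=a+b-2-k$ and $v=k-c+2$, so that $u+v=\sigma$. Call $k$ \emph{central} if $u\ge1$ and $v\ge0$, and fix such a $k$. Level $k$ ends with $v$ falling rows, of lengths $b,\ldots,b-v+1$. Level $k+1$ begins with $u-1$ rising rows, of lengths $b-u+1,\ldots,b-1$.

Let $F(j)=\lfloor(j-1)^2/4\rfloor$, and let $B_k$ be the number of bottom vertices whose level has the parity of $k$. Counting the vertices in a corner of the bottom face and of the top face gives
\[
\pi_k=B_{k+1}-F(u)-F(v),\qquad \pi_{k+1}=B_k-F(u-1)-F(v+1).
\]
We have $F(j)+F(j+1)=\binom j2$. Also $\binom i2+\binom j2\ge F(i+j)$, with equality if $|i-j|\le1$. Hence
\begin{equation}\label{eq:peaks}
\pi_k+\pi_{k+1}=ab-\tbinom{u-1}2-\tbinom v2\le\beta.
\end{equation}

Let $W_k$ be the number of vertices on levels $k,k-2,\ldots$. Evaluating the excess of the union of levels $k-1,k-3,\ldots$ gives $W_k-W_{k-1}=\pi_{k+1}-(u-1)$. Define
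\begin{align*}
\omega(s)&=W_k-1-(v-1-s)b+\tbinom v2-\tbinom{s+1}2,\\
\alpha(t)&=W_{k-1}+1+(u-2-t)b-\tbinom u2+\tbinom{t+2}2.
\end{align*}
For $s<v$, the largest initial segment that completes only $s$ falling rows of level $k$ has size $\omega(s)$. For $t<u-1$, the smallest one that misses only $t$ rising rows of level $k+1$ has size $\alpha(t)$. Moreover $\omega(v)\ge W_k$ and $\alpha(u-1)\le W_{k-1}+1$.

With $\mu=s+t$, substitution gives
\begin{align}
\omega(s)+\pi_k-s-\alpha(t)&=ab-1-(\sigma-3-\mu)b-\tbinom{s+2}2-\tbinom{t+2}2\notag\\
&\le bc-1-\lfloor(2b-3-\mu)^2/4\rfloor=:\Phi(\mu),\label{eq:Phi}
\end{align}
with equality if $|s-t|\le1$. Finally, if $\mu=\beta-2r$ for an integer $r$, then
\begin{equation}\label{eq:equiv}
r\le\Phi(\mu)\iff 4r+(2b-3-\mu)^2\le4bc-1\iff(2b-2-\mu)^2\le D.
\end{equation}

\medskip\noindent\emph{Upper bound.}
Let $I,I'$ be initial segments attaining $r=\rho(G)$. Their excesses add up to at least $2r$. They also add up to at most $ab$, which settles $\sigma\le3$. So let $\sigma\ge4$.

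Each of the two segments lies in the neighbourhood of the other. So we may assume that $I$ ends in level $k$ and $I'$ in level $k+1$. If $v<0$, then at least $\binom\sigma2$ bottom vertices lie outside $N(I)\cup N(I')$. If $u<1$, then $I\cup I'$ contains at least $\binom\sigma2$ top vertices. In both cases $2r\le ab-\binom\sigma2\le\beta-\gamma$.

Let $k$ be central. Suppose that $I$ completes $s$ falling rows of level $k$, and $I'$ misses $t$ rising rows of level $k+1$. By~\eqref{eq:peaks}, the number $\mu_0=\beta-2r$ is at least $s+t$. By~\eqref{eq:Phi},
\[
r\le|N(I)|-|I'|\le\Phi(s+t).
\]
If $\mu_0\le2b-3$, then $\Phi(s+t)\le\Phi(\mu_0)$, and~\eqref{eq:equiv} gives $\mu_0\ge\gamma$. Otherwise $\mu_0\ge\gamma$ is trivial. Thus $r\le r^*$.

\medskip\noindent\emph{Lower bound.}
Let $\sigma\ge3$, and choose $k$ so that $v=\lfloor(\sigma-1)/2\rfloor$ and $u-1=\lfloor\sigma/2\rfloor$. Then $k\ge a-1$, and~\eqref{eq:peaks} is an equality.

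The difference $\pi_k-\pi_{k+1}$ equals $B_{k+1}-B_k$, diminished by one if $4\mid\sigma$. Here $B_{k+1}-B_k$ is $0$ if $ab$ is even and $(-1)^{k+1}$ otherwise. If $ab$ is odd and $\sigma$ is even, then $c$ is even, so $k$ is odd exactly when $4\mid\sigma$. It follows that $|\pi_k-\pi_{k+1}|\le1$ always, and that $\pi_k\le\pi_{k+1}$ for even $\sigma$. In particular, $\pi_k\ge\lfloor\beta/2\rfloor\ge u$.

We next choose $0\le s<v$ and $0\le t<u-1$ such that
\[
\pi_k-s\ge r^*,\qquad \pi_{k+1}-t\ge r^*,\qquad \alpha(t)\le\omega(s).
\]
For $\sigma=3$ take $s=t=0$; then $\omega(0)-\alpha(0)=\pi_{k+1}-3\ge0$. For $\sigma\ge4$ take $s=\pi_k-r^*$ and $t=\pi_{k+1}-r^*$. Then $|s-t|\le1$, and $\mu=s+t=\beta-2r^*$ satisfies $\gamma\le\mu<\gamma+2\le\sigma/2$. Hence $0\le s,t\le\lceil v/2\rceil$. This gives the required ranges when $v\ge2$, and for $\sigma=4$ they follow from $s\le t$ and $\mu\le1$. By~\eqref{eq:Phi} and~\eqref{eq:equiv}, $\omega(s)-\alpha(t)=\Phi(\mu)-r^*\ge0$.

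Let $\alpha_0$ be the size at which the last rising row of level $k$ is entered. Let $\omega_0$ be the last size before a falling row of level $k+1$ is completed. In the class of level $k$, the excess is at least $r^*$ for all sizes in the nonempty interval $[\alpha_0,\omega(s)]$. In the other class the same holds on the nonempty interval $[\alpha(t),\omega_0]$.

Put $\Lambda=(b-u+1)+\cdots+(b-1)$. Since $W_{k-1}-W_{k-2}=\pi_k-u\ge0$, we have
\[
\alpha_0\le W_{k-2}+\Lambda+b-u\le W_{k-1}+\Lambda+b-1\le\omega_0.
\]
So the two intervals meet, and $\rho^-(G)\ge r^*$.
\end{proof}

\section{Hunting on a tree}\label{sec:tree}

\begin{theorem}\label{thm:tree}
The maximum of $h(T)$ over all $n$-vertex trees $T$ is $\frac12\log_3(n/\log n)+O(1)$.
\end{theorem}

Equivalently, the smallest tree on which $r$ hunters lose has $\Theta(r\,9^r)$ vertices. We prove the two bounds in this form.

\subsection{Upper bound}

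It is classical that about $\log_3n$ guards on vertices suffice to search a tree~\cite{Par}. As observed in~\cite{GM}, one hunter can guard two vertices of different classes. The difficulty is that all the guarded vertices may lie in one class. We therefore place at least half of the guards on \emph{edges}, each of which can be guarded at whichever end balances the classes. Moving many edge guards from one end to the other at the same time also frees many hunters for one round. This accounts for the factor $r$ in $r\,9^r$.

\paragraph{Sweeps.}
A \emph{piece} is a subtree $R$ of $T$ together with some \emph{loose} edges, each having exactly one end in $R$. Loose edges may be dummies, which are deleted after use. A \emph{sweep} of a piece is a sequence of \emph{bags}, each a set of its vertices and edges, such that:
\begin{itemize}
\item every vertex lies in some bag, and the bags containing any given element are consecutive;
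\item an edge that lies in some bag shares a bag with each of its ends in $R$;
\item an edge of $R$ that lies in no bag has both ends in a common bag.
\end{itemize}
A sweep goes \emph{from} any element of its first bag \emph{to} any element of its last bag. A vertex is \emph{left} of a bag $X$ if it occurs only before $X$, and \emph{right} of $X$ if it occurs only after $X$. An edge in $X$ has \emph{type} $c\in\{0,1\}$ if its end in $V_c$ is right of $X$, or its end in $V_{1-c}$ is left of $X$.

Fix $\delta=10^{-4}$ and $\theta=1+\delta$. A \emph{pattern} $w$ of length $e$ consists of slots $1,\ldots,e$ and a letter $w_i\in\{0,1\}$ for every even slot $i$. For an integer $g\ge0$ and a real $\lambda>0$, a \emph{$(g,w,\lambda)$-sweep} is a sweep in which each bag consists of:
\begin{itemize}
\item at most $g+5$ \emph{ordinary} vertices;
\item edges assigned to distinct slots, and at most five further edges;
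\item a \emph{burst} of at most $\lambda\theta^{-u}$ vertices that occur in no other bag, where $u$ is the number of even slots $i$ holding an edge that does not have type $w_i$.
\end{itemize}
A piece \emph{can be swept with $(g,e,\lambda)$} if it has such a sweep for every pattern of length $e$. Reversing a sweep exchanges the types, so this notion does not depend on the direction.

We shall add elements to all bags of a sweep. Adding an ordinary vertex turns $(g-1,e,\lambda)$ into $(g,e,\lambda)$. Adding $j$ edges, in the last $j$ slots, turns $(g,e-j,\lambda\theta^{-j})$ into $(g,e,\lambda)$. No factor $\theta^{-1}$ is needed for an edge that goes into an odd slot or has the prescribed type.

The size that we can handle is measured by a smoothed minimum of two exponentials:
\[
K(g,e)=3^{\,g+e-\psi(t)},\qquad t=e-g-\delta\lfloor e/2\rfloor,\qquad \psi(t)=\theta\log_\theta(1+\theta^t).
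\]

\begin{lemma}\label{lem:K}
Let $g,e\ge0$. Then $3K(g-1,e)\le K(g,e)\le3^{g+e}$ and $K(0,e)\le1$. If $e$ is odd, then $K(g-1,e-1)=K(g,e)/9$. Moreover, there is $y\in[1,3]$ such that, with $P=3y^{1.001}$ and $Q=3/y$,
\[
K(g-i,e-j)\ge K(g,e)P^{-i}Q^{-j}\qquad(0\le i\le1,\ 0\le j\le4).
\]
These numbers satisfy $PQ<9.01$ and $2/Q+1/P\ge1$.
\end{lemma}

\begin{proof}
The function $\psi$ is increasing, and $\psi(t)\ge\max\{0,\theta t\}$. For $g=0$ we have $\theta t\ge(1+\delta)(1-\delta/2)e\ge e$. For odd $e$, the pairs $(g,e)$ and $(g-1,e-1)$ give the same $t$. This proves the first assertions.

The derivative $\psi'(t)=\theta^{t+1}/(1+\theta^t)$ is increasing, and $\psi'(t+5)\le\theta^5\psi'(t)$. So on $[t-4,t+1]$ it lies between $\xi=\psi'(t-4)<\theta$ and $\theta^5\xi$. Within this range, lowering $e$ by one divides $K$ by at most $3^{1-(1-\delta)\xi}$, and lowering $g$ by one divides it by at most $3^{1+\theta^5\xi}$. Take $y=3^{(1-\delta)\xi}$, and note that $\theta^5/(1-\delta)<1.001$.

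Finally, $PQ\le9\cdot3^{0.001}<9.01$, and $2/Q+1/P\ge(2y+y^{-2})/3\ge1$.
\end{proof}

Given a path in a tree, each component left after deleting the path \emph{hangs} from one of its vertices. We list the sizes of the components hanging from a given vertex as $m_1\ge m_2\ge\cdots$.

A \emph{heavy path} of a rooted tree with $m$ vertices runs from the root to a leaf, always entering a largest child subtree. Its lists satisfy $m_i\le m/(i+1)$. A \emph{main path} of an unrooted tree consists of a vertex whose removal leaves components of size at most $m/2$, together with heavy paths of the two largest components. Its lists satisfy $m_i\le m/(i+2)$.

Call a list \emph{admissible} for $(g,e,\lambda)$ if for every $i$
\[
m_i\le\lambda\beta_iK(g,e)\qquad\text{or}\qquad m_i\le3\lambda K(g-1,e).
\]
Here $\beta_i=3/(i+2)$ for $i\ne2$, while $\beta_2=1$ for odd $e$ and $\beta_2=4/5$ for even $e$.

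\begin{lemma}\label{lem:sweep}
Let $g,e\ge0$. Let $R$ be a piece with two loose edges $\ell,\ell'$, both at a vertex $v$. If the sizes of the components of $R-v$ are admissible for $(g,e,\lambda)$, then $R$ can be swept with $(g,e,\lambda)$ from $\ell$ to $\ell'$.
\end{lemma}

Before the proof we note three consequences, valid for any triple for which the lemma holds. For the first, concatenate the sweeps given by the lemma along the path. For the other two, apply the first to a heavy path or a main path.
\begin{itemize}
\item[(P)] If all lists along a path of a tree are admissible, the tree can be swept with $(g,e,\lambda)$ from a loose edge at one end of the path to a loose edge at the other.
\item[(R)] A rooted tree of size at most $2\lambda K(g,e)$ can be swept with $(g,e,\lambda)$ to a loose edge at its root.
\item[(U)] Every tree of size at most $3\lambda K(g,e)$ can be swept with $(g,e,\lambda)$.
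\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
We use induction on $g+e$, for all $\lambda$ at once.

Suppose that $g=0$ or $e\le3$. Then every component of $R-v$ has size at most $\lambda3^{g+3}$. A tree of size at most $\lambda3^j$ has a sweep whose bags contain no edges, at most $j+1$ ordinary vertices, and a burst of size at most $\lambda$. For $j=0$ one bag suffices. For $j\ge1$, go along a main path, add each path vertex to the sweeps of the components hanging from it, and put consecutive path vertices together in a bag. Concatenate such sweeps of the components of $R-v$ and add $v$ to every bag. Begin with $\{\ell,v\}$ and end with $\{v,\ell'\}$.

Now let $g\ge1$ and $e\ge4$. Put $L=\lambda K(g,e)$, and take $P,Q$ from Lemma~\ref{lem:K}. Call a component \emph{small} if its size is at most $3\lambda K(g-1,e)$. By (U), we can sweep the small components one after another with $(g-1,e,\lambda)$, adding $v$ to every bag. Call this sequence the \emph{middle part}.

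Let $M_1,\ldots,M_p$ be the other components, in decreasing order of size, and let $f_i$ be the edge from $v$ to $M_i$. Then $3L/P<|M_i|\le\beta_iL$.

Suppose that $p\ge3$. Then $P>p+2$, so $p\le7$ and $\theta Q<1.81$. If $p\ge5$, then even $\theta Q<1.29$. As $2/1.81>1$, $2/1.81^2>3/5$ and $2/1.29^4>3/7$, we have
\[
|M_i|\le2L(\theta Q)^{-j},\qquad\text{where }j=\lceil i/2\rceil.
\]
By (R), $M_i$ can be swept with $(g,e-j,\lambda\theta^{-j})$ to $f_i$. Sweep $M_1,M_3,\ldots$ in this order, adding the $j$ edges $\ell,f_1,f_3,\ldots,f_{i-2}$ to the bags of $M_i$. Continue with the bag $\{v,\ell,f_1,f_3,\ldots\}$ and the middle part. Finish with the reverse of the same construction for $\ell'$ and $M_2,M_4,\ldots$.

For $p\le2$ we need the following claim.

\begin{claim}\label{cl:gadget}
Let $M$ be a component of $R-v$ with $|M|\le L$. Let $w$ be a pattern of length $e$, and suppose that $e$ is odd or $v\in V_{w_e}$. Then the piece formed by $M$, $v$ and $\ell$ has a $(g,w,\lambda)$-sweep from $\ell$ to $v$ in which $v$ is ordinary.
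\end{claim}

Let $f$ be the edge from $v$ to $M$, and root $M$ at the end of $f$. Whenever we add $\ell$ to a sweep below, it goes into slot $e$ and $v$ is to the right. So it costs no factor $\theta^{-1}$.

\medskip\noindent\textbf{Case 1.} All components hanging from a heavy path of $M$ have size at most $L/Q$.

The lists along this path are admissible for $(g,e-1,\lambda)$. Indeed, $m_1,m_2\le\lambda K(g,e-1)$. If $e$ is odd, then $m_i\le L/3=3\lambda K(g-1,e-1)$ for $i\ge2$. If $e$ is even, then $\beta_2=1$ for $e-1$, and $m_i\le L/4\le3L/(PQ)$ for $i\ge3$. Use (P) to sweep $M$ to $f$, add $\ell$, and end with $\{\ell,f,v\}$.

\medskip
Outside Case 1, some vertex $z$ of $M$ has child subtrees $H_1,H_2$ with $|H_1|\ge|H_2|>L/Q$. Let $h_1,h_2$ be the edges joining them to $z$. Then $Q>2$, $P<4.51$ and $|H_2|\le L/2$. Also $|H_1|\le L-L/Q\le2L/Q$. In both remaining cases we begin by sweeping $H_1$ to $h_1$ with $(g,e-1,\lambda)$, using (R), and adding $\ell$.

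\medskip\noindent\textbf{Case 2.} All components hanging from a heavy path of $H_2$ have size at most $L/P$.

The lists along this path are admissible for $(g-1,e,\lambda)$, because $m_i\le L/(2i+2)\le\beta_iL/P$ for $i\ge2$. The tree $R_0=M-H_1-H_2$ has size at most $(1-2/Q)L\le L/P$. So the components of $R_0-z$ are admissible for the same triple. Continue with the bag $\{\ell,h_1,v\}$. Then sweep $R_0$ from $h_1$ to $h_2$ by induction, and sweep $H_2$ from $h_2$ by (P), adding $v$ to both sweeps.

\medskip\noindent\textbf{Case 3.} Some vertex $z'$ of $H_2$ has child subtrees $J_1,J_2$, both of size more than $L/P$.

Let $j_1,j_2$ be the edges joining them to $z'$. Now $P>4$, so $Q<2.26$, and
\[
|J_i|\le(1/2-1/P)L<0.28L\le\min\{2L/(\theta Q^2),\ 2L/P\}.
\]
The tree $R_0=M-H_1-J_1-J_2$ satisfies
\[
|R_0|\le(1-1/Q-2/P)L\le\bigl(1-2\sqrt{2/(PQ)}\bigr)L<0.06L<L/(\theta PQ).
\]
By (R) and induction, we can continue as follows:
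\begin{itemize}
\item sweep $J_1$ to $j_1$ with $(g,e-2,\lambda/\theta)$, adding $\ell$ and $h_1$;
\item use the bag $\{\ell,h_1,j_1,v\}$;
\item sweep $R_0$ from $j_1$ to $j_2$ with $(g-1,e-1,\lambda/\theta)$, adding $v$ and $h_1$;
\item sweep $J_2$ from $j_2$ with $(g-1,e,\lambda)$, adding $v$.
\end{itemize}
In Cases 2 and 3, both $z$ and the root of $M$ lie in $R_0$. So $h_1$ shares a bag with $z$, and the ends of $f$ share a bag. This proves the claim.

\medskip
Finally, let $p\le2$ and fix a pattern $w$. By the symmetry under reversal, we may assume that $e$ is odd or $v\in V_{w_e}$. Begin with the sweep of $M_1$ given by Claim~\ref{cl:gadget}, and continue with the middle part. End with the reverse of a sweep of $M_2$ from $\ell'$ to $v$, taken for the pattern complementary to $w$.

If $e$ is odd, the claim provides this last sweep directly. If $e$ is even, then $|M_2|\le\frac45L\le L/\theta$. We then apply the claim with $\lambda/\theta$ in place of $\lambda$ and with the last letter changed. Changing that letter back raises $u$ by at most one in every bag, as required. If $M_1$ or $M_2$ does not exist, use the single bag $\{\ell,v\}$ or $\{v,\ell'\}$ instead.
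\end{proof}

\paragraph{From sweeps to strategies.}
Let $e$ be large, and put
\[
g=\lceil(1-\delta/2)e\rceil,\qquad b=\lfloor(e-g)/2\rfloor,\qquad k=g+b+6.
\]
Then $b=\Theta(k)$ and $2k-12\le g+e\le2k-11$. Also $t<1$ in the definition of $K(g,e)$, so $3bK(g,e)=\Omega(k\,9^k)$. Increasing $e$ by one changes $k$ by a bounded amount. So the upper bound in Theorem~\ref{thm:tree} follows from the next lemma.

\begin{lemma}\label{lem:strategy}
If $e$ is large enough, then $h(T)\le k+1$ for every tree $T$ with at most $3bK(g,e)$ vertices.
\end{lemma}

\begin{proof}
By (U), $T$ has a $(g,w,b)$-sweep $X_1,X_2,\ldots$ for a pattern $w$ whose letters alternate. By inserting bags, we may assume that the first and last bags are empty, and that of any two consecutive bags one contains the other. We may also assume that each bag with a nonempty burst $Z$ is preceded and followed by a copy of itself without $Z$. The definition of a sweep implies:
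\begin{itemize}
\item[($*$)] if $x$ is right of a bag $X$, and neither the edge $xx'$ nor the vertex $x'$ is in $X$, then $x'$ is right of $X$.
\end{itemize}

A \emph{placement} of a set $X$ of vertices and edges puts a guard on each vertex of $X$ and on one end of each edge of $X$. Its \emph{load} is the larger of the numbers of guards in $V_0$ and in $V_1$. A set with at most $k'$ vertices and at most $2k'$ elements has a placement of load at most $k'$. In particular, every bag without a burst has a placement of load at most $k$.

The hunters \emph{hold} a placement in a round if they shoot at all its guarded vertices in the rabbit's current class. They are \emph{at} $X_j$ if they hold a placement of $X_j$ and every rabbit surviving that round is right of $X_j$. They start at the first bag, and they have won once they are at the last.

If an end of an edge is guarded in two consecutive rounds, the rabbit cannot use the edge between them. By ($*$), the hunters can therefore move the guard of one edge to its other end and stay at the same bag: they guard both ends for one intermediate round. Alternating the two directions for as long as possible, they can pass between any two placements of load at most $k$ with at most $k+1$ shots per round.

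If neither $X_j$ nor $X_{j+1}$ has a burst, choose a placement of the larger bag with load at most $k$, and restrict it to the smaller one. Hold these placements of $X_j$ and $X_{j+1}$ in consecutive rounds. By ($*$) for the smaller bag, the hunters advance from $X_j$ to $X_{j+1}$.

It remains to pass from $X_{j-1}=X$ to $X_{j+1}=X$, where $X_j=X\cup Z$ has a nonempty burst $Z$. Since $1\le|Z|\le b\theta^{-u}$, at most $\log_\theta b$ slots of $X_j$ hold an edge of the wrong type. Each letter occurs at least $e/4-1$ times, and $b\le\delta e/4$. So for each $c\in\{0,1\}$ we can choose $b$ slots with letter $c$, each of which is empty or holds an edge of type $c$. Let $E_c$ be the set of edges in these slots.

The set $X'=X\setminus(E_0\cup E_1)$ has at most $k-b$ vertices and at most $g+e+10-2b\le2(k-b)$ elements. So it has a placement of load at most $k-b$. The hunters hold this placement for three rounds, in which the rabbit is in $V_1$, $V_0$ and $V_1$. The remaining $b$ hunters shoot
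\begin{enumerate}
\item at the ends in $V_1$ of the edges of $E_1$,
\item at $Z$,
\item at the ends in $V_1$ of the edges of $E_0$.
\end{enumerate}
In the first round the hunters hold the placement of $X$ in which the edges of $E_c$ are guarded in $V_c$. In the third they hold the one in which these edges are guarded in $V_{1-c}$. Both have load at most $k$. So we may assume that the hunters are at $X_{j-1}$ in the first round.

Let $x_1,x_2,x_3$ be the positions of a surviving rabbit. Then $x_2\notin X_j$ and $x_3\notin X$. The edge $x_1x_2$ is not in $X'\cup E_1$. If it is in $E_0$, then $x_2$ is right of $X_j$ by the definition of type, since $x_1$ is not left of $X_j$. Otherwise ($*$) for $X_{j-1}$ gives the same conclusion.

The edge $x_2x_3$ is not in $X'\cup E_0$. If it is in $E_1$, then $x_3$ is right of $X_j$ by the definition of type, and hence right of $X_{j+1}$. Otherwise this follows from ($*$) for $X_{j+1}$. So the hunters are at $X_{j+1}$ in the third round.
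\end{proof}

\subsection{Lower bound}

We follow the method of Gruslys and M\'eroueh~\cite{GM}, who subdivided a complete binary tree and looked at the binary digits of the size of the contaminated set. We use a ternary tree, and count so as to lose only an additive constant. Call a number $c\,3^j$ a \emph{term} if $c$ and $j$ are integers with $|c|\le2$ and $j\ge0$.

\begin{lemma}\label{lem:digits}
Let $0\le q\le k$ be integers. If $\Sigma$ is a sum of $t$ terms and $|3^k/2-\Sigma|\le3^q/2$, then $t\ge k-q$.
\end{lemma}

\begin{proof}
Let $t_j$ be the number of terms with exponent $j$, and let $\Sigma_j$ be the sum of the terms with exponent at least $j$. For $j\le k$ we can write
\[
|3^k/2-\Sigma_j|=(u_j+\tfrac12)3^j
\]
with an integer $u_j\ge0$. For $j<k$, the triangle inequality gives $2t_j\ge3u_{j+1}+1-u_j$, and hence $t_j\ge u_{j+1}-u_j+1$. Summing over $q\le j<k$, we get $\sum_{j\ge q}t_j\ge k-q-u_q$. The hypothesis gives $u_q\le\sum_{j<q}t_j$, and the lemma follows.
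\end{proof}

Let $B$ be the complete ternary tree with $k$ levels. The subtree rooted at a vertex $x$ has $(3^{j(x)}-1)/2$ vertices, where $j(x)$ is its number of levels. Let $T_k$ be obtained from $B$ by subdividing every edge once. It has $3^k-2$ vertices.

\begin{lemma}\label{lem:lower}
If $3^{k-2r-2}\ge20r+16$, then $h(T_k)>r$.
\end{lemma}

\begin{proof}
Let the rabbit start in $V(B)$, and put $m=\lfloor3^k/4\rfloor$. We show that at least $m$ vertices of $B$ are contaminated after every odd-numbered shot of $r$ hunters. This holds after the first shot.

Suppose that $X\subseteq V(B)$ is a set of $m$ contaminated vertices after such a shot. Let $F$ be the set of edges of $B$ whose subdividing vertices are hit by the next shot. Let $I$ be the set of vertices of $X$ all of whose edges are in $F$. Let $D$ be the set of vertices outside $X$ joined to $X$ by an edge not in $F$. After two moves the rabbit can be anywhere in $(X\setminus I)\cup D$. So it suffices to prove $|D|\ge r+|I|$. Suppose that this fails.

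Obtain $F'$ from $F$ by removing the edge from each non-root vertex of $I$ to its parent. Then $|F'|\le r-|I|+1$. Hence $|I|\le r+1$ and $|F'|+|D|\le2r$. Let $Y$ be the union of the components of $B-F'-D$ that meet $X\setminus I$.

We claim that $Y\subseteq X$. A path in $B-F'$ that starts outside $I$ can enter $I$ only by descending, and must then keep descending inside $I$. So a path in $B-F'$ from $X\setminus I$ to a vertex outside $X$ avoids $I$. It therefore uses no edge of $F$, and must meet $D$. This proves the claim, and so $0\le m-|Y|\le r+1$.

For each vertex $x$, let $\epsilon_x$ be the indicator of $x\in Y$ minus the indicator that $x$ has a parent in $Y$. Then
\[
2|Y|=\sum_x\epsilon_x\bigl(3^{j(x)}-1\bigr).
\]
We have $\epsilon_x=0$ unless $x$ is the root, or its parent edge lies in $F'$ or has an end in $D$. For $x\in D$ we have $\epsilon_x\in\{0,-1\}$, and $\epsilon_{x'}\in\{0,1\}$ for its children $x'$. So $x$ and its children together contribute $c\,3^{j(x)-1}$, with $|c|\le3$, to the sum $\Sigma=\sum_x\epsilon_x3^{j(x)}$. This contribution is a single term. No nonzero summand is counted twice, since a child that is itself in $D$ has $\epsilon_{x'}=0$.

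Thus $\Sigma$ is a sum of at most $2r+1$ terms, and at most $8r+4$ of the numbers $\epsilon_x$ are nonzero. It follows that
\[
|3^k/2-\Sigma|\le2+2(r+1)+(8r+4)=10r+8.
\]
This contradicts Lemma~\ref{lem:digits} with $q=k-2r-2$.
\end{proof}

For the least $k$ allowed by Lemma~\ref{lem:lower}, the tree $T_k$ has $O(r\,9^r)$ vertices. Attaching further vertices does not lower the hunter number, by Proposition~\ref{prop:basic}. Together with Lemma~\ref{lem:strategy}, this proves Theorem~\ref{thm:tree}.

\section{Conclusions}\label{sec:concl}

Three questions remain.
\begin{itemize}
\item Is $h(G)=\rho(G)+1$ for every grid? We have not proved this for grids of dimension at least four with an even side. Theorem~\ref{thm:iso} is exact for them too. What is missing is a proof that the hunters gain nothing by switching between its two families of extremal sets.
\item The constants in Section~\ref{sec:tree} are far from optimal. If $n_r$ is the order of the smallest tree on which $r$ hunters lose, does $n_r/(r\,9^r)$ converge?
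\item Our results do not settle the question from~\cite{AFGP} of whether the hunter number of a given tree can be found in polynomial time.
\end{itemize}

\end{document}
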